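\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmrk}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Nonlinear Equations of Mixed Type]
{Smooth Solutions to General\\ Nonlinear Equations of Mixed Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which 2-jets of the discriminant guarantee that a fully nonlinear second order equation in the plane has $C^\infty$ local solutions close to a given formal solution. No Monge-Amp\`ere structure and no Levi condition are assumed, and the type of the equation may depend on the solution. The result contains the theorem of Han and Khuri on $\det D^2u=(x^2-y^2)\psi$, and it gives smooth local solutions of the linear equation which they left untreated. We also extend their theorem to determined nonlinear systems of any order in any dimension.
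\end{abstract}

\maketitle

\section{Introduction}

This paper concerns local $C^\infty$ solutions of nonlinear equations which change type. The best known examples come from geometry. Prescribing the Gaussian curvature $K$ of a graph, or embedding a surface of curvature $K$ isometrically in $\R^3$, leads to a Monge-Amp\`ere equation whose type is decided by the sign of $K$. Lin \cite{Lin} solved these equations near a simple zero of $K$. Khuri \cite{Kh1} obtained solutions of finite regularity near a zero which is a critical point, provided that the Hessian of $K$ is nondegenerate or has a negative eigenvalue. Zeros of higher order were studied in \cite{Han} and \cite{HK1}. Without an assumption on $K$, smooth solutions need not exist \cite{Kh2}, \cite{OA}. In \cite[Theorem 1.1]{HK}, Han and Khuri proved that
\begin{equation}\label{eq-HK}
u_{xx}u_{yy}-u_{xy}^2=(x^2-y^2)\psi(x,y,u,u_x,u_y),\qquad \psi>0,
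\end{equation}
has a smooth solution near the origin.

Their proof relies on three properties of the linearized equation. Up to a quadratic error, its type does not depend on the solution. Its first order terms satisfy a Levi condition. Finally, the coordinates can be chosen so that it is modeled on $u_{yy}+(x^2-y^2)u_{xx}=f$ rather than on
\begin{equation}\label{eq-left}
u_{yy}+(y^2-x^2)u_{xx}=f,
\end{equation}
to which, as they point out, their method does not apply.

A general nonlinear equation has none of these properties. Local solvability is known when the linearization is of real principal type; see Goodman and Yang \cite{GY}, Nakamura and Maeda \cite{NM}, and Dencker \cite{De1}. However, \eqref{eq-HK} has double characteristics. Arbitrary lower order terms are known to be harmless at double characteristics for effectively hyperbolic equations (see Iwasaki \cite{Iw}), and Hanges \cite{Ha} analyzed linear operators whose symbols are noninvolutive products. For involutive double characteristics, conditions on the lower order terms are needed; see \cite{De2}. None of these classes contains \eqref{eq-HK}.

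We consider an arbitrary equation
\begin{equation}\label{eq-plane}
F(x,y,u,Du,D^2u)=0
\end{equation}
in the plane, with $F$ smooth and real. A \emph{formal solution} is a smooth function $u_0$ for which the left side vanishes to infinite order at the origin. Let $\sum a^{ij}\partial_{ij}$ be the principal part of the linearization at $u_0$, and from now on let
$$K=\det(a^{ij}).$$
We assume $(a^{ij}(0))\ne0$. If $K(0)=0$, the principal part at the origin is $\pm\partial_V^2$ for a vector $V\neq0$. Our first result is a complete classification in terms of the direction of $V$ and the 2-jet of $K$.

\begin{thrm}\label{Thm-plane}
Let $u_0$ be a formal solution of \eqref{eq-plane} with $(a^{ij}(0))\neq0$. Suppose that one of the following holds at the origin:
\begin{enumerate}
\item[(a)] $K\ne0$ or $DK\ne0$;
\item[(b)] $K=0$, $DK=0$ and $\partial_V^2K<0$;
\item[(c)] $K=0$, $DK=0$, $\partial_V^2K>0$ and $\det D^2K\ne0$.
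\end{enumerate}
Then \eqref{eq-plane} has smooth solutions near the origin, arbitrarily close to $u_0$ in any given $C^k$-norm.

Conversely, every direction $V$ and 2-jet of $K$ satisfying none of {\rm(a)--(c)} occur for a linear equation with smooth real coefficients which has a formal solution, but no smooth solution in any neighborhood of the origin.
\end{thrm}

Equation \eqref{eq-HK} falls under (b), and \eqref{eq-left} falls under (c). At a nondegenerate saddle, the theorem says that smooth solvability is guaranteed exactly when neither curve of $\{K=0\}$ is tangent to $V$. For example, we will see that
$$u_{yy}+x(y+y^3)u_{xx}+u_x=f$$
has no smooth solution near the origin for some smooth $f$.

Parts (a) and (b) are instances of a much more general fact. Consider a real system of $\nu$ equations for $\nu$ unknown functions of $x\in\R^n$,
\begin{equation}\label{eq-system}
F\big(x,(\partial^\gamma u)_{|\gamma|\le m}\big)=0 .
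\end{equation}
Let $\sum a_\gamma\partial^\gamma$ be its linearization at a formal solution $u_0$, and set
$$p(x,\xi)=\det\sum_{|\gamma|=m}a_\gamma(x)\xi^\gamma,\qquad H_p=\partial_\xi p\cdot\partial_x-\partial_xp\cdot\partial_\xi .$$
Let $\Gamma$ be the set of points $(0,\xi)$, $|\xi|=1$, whose whole $H_p$-orbit lies in $\{x=0\}$. At a point where $dp=0$, the Jacobian matrix of $H_p$ is called the \emph{fundamental matrix}.

\begin{thrm}\label{Thm-system}
Suppose that $p(0,\cdot)\not\equiv0$ and that $\Gamma$ is the disjoint union of compact sets $\Gamma_0$ and $\Sigma$, possibly empty, such that
\begin{enumerate}
\item[(i)] $\xi\cdot\partial_xp\ne0$ on $\Gamma_0$;
\item[(ii)] $dp=0$ on $\Sigma$, and for some continuous function $\mu>0$ on $\Sigma$ the fundamental matrix has, at each point, an eigenvalue with real part greater than $\mu$ and none with real part equal to $\mu$.
\end{enumerate}
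Then \eqref{eq-system} has smooth solutions near the origin, arbitrarily close to $u_0$ in any given $C^k$-norm.
\end{thrm}

The case $\Gamma=\emptyset$ is that of real principal type. If $\Sigma$ is finite, as it always is for $n=2$, the spectral condition in (ii) only asks for an eigenvalue off the imaginary axis. For Monge-Amp\`ere equations we obtain the following.

\begin{cor}\label{Cor-MA}
Let $n\ge2$, let $A$ be a smooth symmetric matrix and let $f$ be a smooth function. Suppose that, at a point $(0,z_0,q_0)\in\R^n\times\R\times\R^n$, we have $f=0$, $Df=0$ and $D^2f(\tilde V,\tilde V)<0$, where $\tilde V=(V,q_0\cdot V,-AV)$ for some $V\in\R^n$. Then
$$\det\big(D^2u+A(x,u,Du)\big)=f(x,u,Du)$$
has a smooth solution near the origin.
\end{cor}

Theorem 1.1 of \cite{HK} is the case $n=2$, $A=0$, $f=(x^2-y^2)\psi$, $V=\partial_y$. Han and Khuri also treat certain zeros of higher order, using the Levi condition. Our theorems do not contain that part of their work, and Remark \ref{Rmk-six} shows that it is false for general equations. We do not decide whether, for infinite $\Sigma$, the function $\mu$ can be dispensed with.

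We do not separate the elliptic and hyperbolic regions, since these move during the iteration. We estimate the transposed operator microlocally instead. The main difficulty is to obtain all derivatives on one neighborhood, since working in $H^{-N}$ creates lower order terms of size proportional to $N$. We overcome them by commuting the equation many times with operators whose symbols vanish on invariant manifolds of the flow, and by applying the uncertainty principle. This loses $k_0+\varepsilon N$ derivatives, where $\varepsilon$ is small on a small ball, and the iteration tolerates such a loss.

Several ingredients are taken from elsewhere. Repeated commutation with defining functions of invariant manifolds is used by Hassell, Melrose and Vasy \cite{HMV} and, for normally hyperbolic trapping, by Dyatlov \cite{Dy}. Hintz and Vasy \cite{HV} combine such trapping with Nash-Moser iteration. The estimate near $\Gamma_0$ is a simple form of Melrose's radial point estimate \cite{Me}. Symbol smoothing is described in \cite{Ta}, and iteration with a proportional loss goes back to \L ojasiewicz and Zehnder \cite{LZ}.

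The plan of the paper is the following. Section \ref{Sec-flow} describes the flow near $\Sigma$. A priori estimates are derived in Section \ref{Sec-est}, and the linearized equations are solved in Section \ref{Sec-lin}. Section \ref{Sec-it} contains the iteration and the proofs of Theorem \ref{Thm-system} and Corollary \ref{Cor-MA}. Theorem \ref{Thm-plane} is proved in Section \ref{Sec-plane}.

\section{The Flow near Double Characteristics}\label{Sec-flow}

The purpose of this section is to construct functions which are expanded, respectively contracted, by the flow. The construction is a version of the center manifold theorem for compact invariant sets \cite{CLY}. We give a direct proof because we need uniform bounds.

In Sections \ref{Sec-flow}--\ref{Sec-lin}, $p_0$ is the given symbol, $m$ is its degree in $\xi$, and $p$ is a real homogeneous polynomial of the same degree with nearby coefficients. Set
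$$\tilde p=|\xi|^{1-m}p,\qquad \beta=H_{\tilde p}\log|\xi|=-|\xi|^{-2}\xi\cdot\partial_x\tilde p,\qquad X=H_{\tilde p}-\beta\,\xi\cdot\partial_\xi .$$
A subscript $0$ refers to $p_0$. The field $X$ is tangent to $\{|\xi|=1\}$. With $\omega=\xi/|\xi|$, we have
\begin{equation}\label{eq-X}
H_{\tilde p}\big(|\xi|^sa(x,\omega)\big)=|\xi|^s(Xa+s\beta a)(x,\omega).
\end{equation}
By Euler's identity, an orbit of $H_{p_0}$ or $X_0$ which stays in $\{x=0\}$ lies in $\{p_0=0\}$. Hence $\Gamma$ is also the union of the $X_0$-orbits contained in $\{0\}\times S^{n-1}$.

\begin{lemma}\label{Lem-Y}
Assume {\rm(ii)} of Theorem \ref{Thm-system}. There are $\alpha\in(0,1)$ and $\mu_0>0$, and arbitrarily small neighborhoods $U$ of $\Sigma$ in $\R^{2n}$, with the following property. If the coefficients of $p$ are close enough to those of $p_0$ in $C^3$, depending on $U$, then there are $Y^\pm\in C^{1,\alpha}(U;\R^{2n})$ and matrices $A^\pm\in C^\alpha(U)$, with norms bounded independently of $p$, such that
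\begin{equation}\label{eq-Y}
XY^\pm=\pm A^\pm Y^\pm,\qquad \tfrac12\big(A^\pm+(A^\pm)^t\big)\ge\mu_0\quad\text{in }U,
\end{equation}
and, on $U\cap\{|\xi|=1\}$,
\begin{equation}\label{eq-bracket}
\sum_{i,j}\big\{|\xi|^{1/2}Y_i^+(x,\omega),\,|\xi|^{1/2}Y_j^-(x,\omega)\big\}^2\ge\mu_0 .
\end{equation}
\end{lemma}

\begin{proof}
At a point of $\Sigma$, let $\mathcal F$ be the fundamental matrix and $e=(0,\xi)$. Then $DX_0=\mathcal F-e\otimes d\beta_0$. Both matrices annihilate $e$ and induce the same map on $\R^{2n}/\R e$. So they have the same eigenvalues, and the same generalized left eigenvectors for the nonzero eigenvalues.

We may take $\mu$ smooth near $\Sigma$. To construct $Y^+$, we divide $X$ and $X_0$ by $\mu$ and so assume $\mu=1$. Choose $\alpha<1/4$ so that no eigenvalue on $\Sigma$ has real part in $[1-4\alpha,1+4\alpha]$. Near $\Sigma$, let $\pi$ be the spectral projection of $DX_0$ for the eigenvalues with real part greater than $1$. It is smooth. Put
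$$Y_0=\pi X_0,\qquad A_0=DY_0+2(1-\pi),\qquad B_0=D(X_0-Y_0).$$
On $\Sigma$ we have $DY_0=\pi DX_0$. Thus the eigenvalues of $A_0$ have real parts greater than $1+4\alpha$, and those of $B_0$ have real parts less than $1-4\alpha$. Lyapunov's equation gives smooth inner products $G_1,G_2$ near $\Sigma$ with
$$G_1(A_0\zeta,\zeta)\ge(1+3\alpha)G_1(\zeta,\zeta),\qquad G_2(B_0\zeta,\zeta)\le(1-3\alpha)G_2(\zeta,\zeta).$$

Let $d$ be the distance to $\Sigma$ and let $\kappa$ be small. Take a smooth cutoff $0\le\chi\le1$, equal to $1$ for $d\le\kappa^{3/2}$ and to $0$ for $d\ge\kappa$, with $d|D\chi|\le C/|\log\kappa|$. Assume $|X-X_0|_{C^2}\le\kappa^3$ near $\Sigma$ and set $R=\chi\,DY_0\,(X-Y_0)$. Since $\pi DX_0(1-\pi)=0$, the vector $DY_0\,(X_0-Y_0)$ is a quadratic form in $X_0$ with smooth coefficients. Hence
$$|R|\le C\kappa^2,\qquad |DR|\le C\kappa,\qquad |D^2R|\le C_\kappa .$$
We will solve
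\begin{equation}\label{eq-W}
DW\,Z=A_0W-R,\qquad\text{where } Z=\chi\,(X-Y_0-W).
\end{equation}

Let $\mathcal B$ be the set of maps $W$ supported in $\supp\chi$ with $|W|\le C_1\kappa^2$, $|DW|\le C_1\kappa$ and $[DW]_\alpha\le C_2$. For $W\in\mathcal B$ we have $Z=o(1)$ and $DZ=\chi B_0+o(1)$ as $\kappa\to0$, independently of $C_2$. Let $\phi_t$ be the flow of $Z$, and define $\Phi_t(z)$ by $\partial_t\Phi_t=-\Phi_tA_0(\phi_tz)$, $\Phi_0=I$. Using $G_2$ and $G_1$, we get for small $\kappa$ and $0\le s\le t$
$$|D\phi_t|\le Ce^{(1-\alpha)t},\qquad |\Phi_s^{-1}\Phi_t|\le Ce^{-(1+\alpha)(t-s)},$$
with $C$ independent of $C_1$, $C_2$ and $\kappa$. Variation of constants gives $[D\phi_t]_\alpha\le C[DZ]_\alpha e^{(1-\alpha^2)t}$ and
$$D\Phi_t=-\int_0^t\Phi_s\,D(A_0\circ\phi_s)\,\Phi_s^{-1}\Phi_t\,ds .$$
Taking a H\"older seminorm of a factor in this integral costs at most $C(1+[DZ]_\alpha)e^{\alpha t}$. Therefore
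$$|D\Phi_t|\le Ce^{-2\alpha t},\qquad [D\Phi_t]_\alpha\le C(1+[DZ]_\alpha)e^{-\alpha t}.$$
It follows that $\tilde W=\int_0^\infty\Phi_t\,(R\circ\phi_t)\,dt$ is supported in $\supp\chi$, solves $D\tilde W\,Z=A_0\tilde W-R$, and satisfies
$$|\tilde W|\le C\kappa^2,\qquad |D\tilde W|\le C\kappa,\qquad [D\tilde W]_\alpha\le C\kappa[DW]_\alpha+C_\kappa .$$
Choose $C_1$ large, then $\kappa$ small, then $C_2$ large. The map $W\mapsto\tilde W$ now preserves $\mathcal B$. In the uniform topology $\mathcal B$ is convex and compact, and the map is continuous by dominated convergence. Schauder's theorem gives a solution of \eqref{eq-W}.

On $U=\{d<\kappa^{3/2}\}$, the map $Y=Y_0+W$ satisfies
$$DY\,(X-Y)=A_0W-DY_0\,W=2(1-\pi)W=2(1-\pi)Y.$$
That is, $XY=(A_0+DW)Y$. Since $X$ and $DW$ are $o(1)$ in $U$, the map $Y^+=G_1^{1/2}Y$ satisfies \eqref{eq-Y} with $\mu_0$ independent of $\kappa$. The spectrum of $\mathcal F$ is symmetric about $0$, so the same construction applied to $-X$ gives $Y^-$.

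Finally, $Y=o(1)$ and $DY=\pi DX_0+o(1)$ in $U$. On $\Sigma$, the rows of $\pi DX_0$ span the left spectral subspace of $\mathcal F$ for $\Re\lambda>\mu$. For $Y^-$ we get the subspace for $\Re\lambda<-\mu$. Since $\mathcal F$ is Hamiltonian, the Poisson bracket pairs these two nonzero spaces nondegenerately. This gives \eqref{eq-bracket} for small $\kappa$, after decreasing $\mu_0$.
\end{proof}

\section{A Priori Estimates}\label{Sec-est}

We now derive estimates in negative Sobolev spaces of all orders on one fixed ball. We write $\|\cdot\|_s$ for the norm of $H^s(\R^n)$, $|\cdot|_k$ for the $C^k$-norm, and $\la\xi\ra=(1+|\xi|^2)^{1/2}$. A norm of a differential operator is the sum of the norms of its coefficients.

Let $L_0$ be a square system of order $m\ge1$, with smooth real coefficients supported in $B_1$ and scalar principal symbol $p_0I$. We treat two cases.

\smallskip
\noindent\emph{Case I.} The symbol $p_0$ satisfies the hypotheses of Theorem \ref{Thm-system}.

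\noindent\emph{Case II.} The operator is scalar, $n=m=2$, and near $x=0$
\begin{equation}\label{eq-II}
p_0=\xi_2^2+\big(x_2^2+\lambda x_1^2+O(|x|^3)\big)(\xi_1-c\xi_2)^2,\qquad\lambda\ne0 .
\end{equation}

An operator $L$ of the same kind, with principal symbol $pI$, is \emph{admissible} if $|L-L_0|_{m+20}\le\eta$ and if, in Case II, its coefficients have the same 2-jets at $0$ as those of $L_0$. Here $\eta\le1$ is to be chosen. Let $L^t$ be the transpose and write $T=(-1)^mL^t=\sum a_\gamma\partial^\gamma$.

Fix $\delta\in(1/4,1/2)$ and $\sigma>0$ with
$$\sigma\le\tfrac12-\delta,\qquad \sigma<\delta(1+\alpha)-\tfrac12 .$$
Here $\alpha$ comes from Lemma \ref{Lem-Y}; when that lemma is not needed, take $\alpha=1/2$. Let $\chi\in C_0^\infty(\R^n)$ be real, even and equal to $1$ near $0$. Set
$$a^\sharp(x,\xi)=\chi(\la\xi\ra^{-\delta}D_x)a(x),\qquad T^\sharp=\sum a_\gamma^\sharp(x,D)\partial^\gamma .$$

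\begin{thrm}\label{Thm-est}
For every $\varepsilon\in(0,1)$ there are $r,\eta,\ell_0>0$ and $s_0\ge10$ with the following property. For $N\ge0$ and $\theta\ge1$, put
$$E=\la D\ra^{-s_0}\la D/\theta\ra^{-N},$$
and let $\ell=\ell_0+\varepsilon N$ in Case I and $\ell=1$ in Case II. Then
\begin{equation}\label{eq-est}
\|Eg\|_0\le C\big(\|ET^\sharp g\|_\ell+\|Eg\|_{-1}\big)\qquad\text{for }g\in C_0^\infty(B_{2r}),
\end{equation}
where $C$ depends on $N$, but not on $\theta$ or the admissible operator $L$.
\end{thrm}

All constants in this section have this uniformity. We use the Weyl calculus \cite[\S\S18.4--18.6]{Ho} for $S^s=S^s_{1-\delta,\delta}$, and write $\Psi^s=\Op S^s$. Homogeneous symbols are cut off near $\xi=0$. Conic sets are identified with subsets of $\R^n\times S^{n-1}$, and supports of symbols are understood modulo $S^{-\infty}$.

Call $a\in S^s$ \emph{$l$-regular} if $\partial_x^{\gamma'}\partial_\xi^\gamma a\in S^{s-|\gamma|}$ for $|\gamma|+|\gamma'|\le l$. If $a\in S^s$ is $l$-regular and $a'\in S^{s'}$ is $l'$-regular, the $j$-th term in the expansion of their composition has order
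\begin{equation}\label{eq-order}
s+s'-j+\delta(j-l)_++\delta(j-l')_+ ,
\end{equation}
which decreases in $j$. We use G\aa rding's inequality in two forms. First, suppose that the Hermitian part of $a\in S^0$ is at least $c>0$ for large $|\xi|$ near the support of $B\in\Psi^s$. Then
$$\Re\la\Op(a)Bv,Bv\ra\ge\tfrac c2\|Bv\|_0^2-C\|v\|_{-1}^2.$$
Second, the sharp form gives $\la\Op(a)v,v\ra\ge-C\|v\|^2_{s-\sigma}$ if $0\le a\in S^{2s}$.

The symbols $a_\gamma^\sharp$ are $20$-regular in $S^0$. For $|\gamma'|\le4$, we have $\partial_x^{\gamma'}\partial_\xi^{\gamma''}(a_\gamma^\sharp-a_\gamma)=O(\la\xi\ra^{-4-|\gamma''|})$. Moreover $|\partial^\gamma E(\xi)|\le C_\gamma E(\xi)\la\xi\ra^{-|\gamma|}$ uniformly in $\theta$. Hence
\begin{equation}\label{eq-P}
\begin{gathered}
P=i^{-m}\la D\ra^{1-m}ET^\sharp E^{-1}=\Op(h+q),\\
h=\la\xi\ra^{1-m}p^\sharp,\qquad q=i(q_1-\tau\beta^\sharp)\mod S^{-1}.
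\end{gathered}
\end{equation}
Here $q_1\in S^0$ is a real, $19$-regular matrix which does not depend on $E$, and
$$\beta^\sharp=H_h\log|\xi|,\qquad \tau=-\xi\cdot\partial_\xi\log E\in[s_0/2,\,s_0+N]\quad\text{for }|\xi|\ge1 .$$
Up to relative errors $O(|\xi|^{-2})$, formula \eqref{eq-X} holds for $H_h$.

Put $v=Eg$. We have $v=(E\chi_1E^{-1})v$ for a suitable $\chi_1\in C_0^\infty(B_{3r})$. Thus an operator supported in $\{|x|\ge3r\}$ maps $v$ to $O(\|v\|_{-1})$ in every Sobolev norm. We call an open subset of $\R^n\times S^{n-1}$ \emph{controlled} if
\begin{equation}\label{eq-control}
\|Av\|_s\le C\big(\|Pv\|_s+\|v\|_{-1}\big)
\end{equation}
for every $s$ and every $A\in\Psi^0$ compactly supported in it. Unions of controlled sets are controlled. The set $\{|x|>3r\}$ is controlled. By ellipticity, so is any open set on whose compact subsets $|p|$ has a uniform positive lower bound.

The next lemma is H\"ormander's propagation argument. We include it to show the uniformity.

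\begin{lemma}\label{Lem-prop}
Fix a smooth function $\varphi$ on $\R^n\times S^{n-1}$, a constant $c>0$ and a compact subset $\Theta$ of a controlled set. Suppose that $X\varphi\ge c$ on $\{\varphi\ge0,\ |x|\le4r\}\setminus\Theta$, or that $X\varphi\le-c$ there. Then $\{\varphi>0\}$ is controlled.
\end{lemma}

\begin{proof}
Replacing $P$ by $-P$ if necessary, we assume the first inequality. Estimate \eqref{eq-control} is trivial for $s\le-1$. Assume it for $s-\sigma$. Let $\chi_2\in C_0^\infty(B_{4r})$ equal $1$ near $\bar B_{3r}$. For $t>0$, set $a=|\xi|^s\chi_2e^{-\Lambda/(\varphi-t)}$ where $\varphi>t$, and $a=0$ elsewhere. With $A=\Op(a)$,
$$\Im\la APv,Av\ra=\la\Op(aH_ha)v,v\ra+\Im\la\Op(q)Av,Av\ra+\la Rv,v\ra,$$
where $R\in\Psi^{2s-2\sigma}$ is supported in $\supp a$. The second term is bounded by $C_1\|Av\|_0^2$, with $C_1$ independent of $\Lambda$. For large $\Lambda$ and $|\xi|$,
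$$aH_ha-(C_1+1)a^2+b^2\ge0,$$
where $b\in S^s$ is supported in a controlled neighborhood of $\Theta\cup\supp D\chi_2$. Apply the sharp G\aa rding inequality to $A'v$, where $A'$ has symbol $1$ near $\supp a$ and is compactly supported in $\{\varphi>0\}$. With the induction hypothesis, this gives $\|Av\|_0\le C(\|Pv\|_s+\|v\|_{-1})$. Since $A$ is elliptic where $\varphi>t$ and $\chi_2=1$, and $t$ is arbitrary, the induction is complete.
\end{proof}

In the next two lemmas, $b(x,\omega)$ is a smooth cutoff and $v_0=\Op(b)v$.

\begin{lemma}\label{Lem-hyp}
In Case I, let $U$ be as in Lemma \ref{Lem-Y}, with $U$ and $\eta$ so small that $|\beta|\le\varepsilon\mu_0/2$ in $U$. If $b$ is supported in $U$, then
\begin{equation}\label{eq-local}
\|v_0\|_0\le C\big(\|Pv_0\|_{\ell}+\|v\|_{-\sigma}\big),
\end{equation}
where $\ell=\ell_0+\varepsilon N$ and $\ell_0$ does not depend on $N$.
\end{lemma}

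\begin{proof}
All statements about symbols refer to a fixed neighborhood of $\supp b$. We cut off $Y^\pm$ and $A^\pm$ outside it, which only produces errors $O(\|v\|_{-1})$.

Let a subscript $t$ denote mollification in $\R^{2n}$ at scale $t$, with an even, compactly supported kernel. If $f$ is Lipschitz and $f'\in C^\alpha$, then $(ff')_t-f_tf'_t=O(t^{1+\alpha})$. Also $X_t-X=O(t^2)$ and $t\partial_tY^\pm_t=O(t^{1+\alpha})$. So \eqref{eq-Y} gives $XY_t^\pm=\pm A_t^\pm Y_t^\pm+O(t^{1+\alpha})$. Put $t=|\xi|^{-\delta}$ and
$$y^\pm=|\xi|^{1/2}Y_t^\pm(x,\omega),\qquad a^\pm=A_t^\pm(x,\omega)\pm\tfrac12\beta^\sharp .$$
Then $y^\pm\in S^{1/2}$ is $1$-regular, and the symmetric part of $a^\pm\in S^0$ is at least $\mu_0/2$ for large $|\xi|$. By \eqref{eq-X}, the symbol $H_hy^\pm\mp a^\pm y^\pm\in S^{1/2}$ is $O(|\xi|^{1/2-\delta(1+\alpha)})$. By interpolation between derivatives, it belongs to $S^{-\sigma}$.

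The operators $\mathcal Y_j^\pm=\Op(y_j^\pm)$ are symmetric. By \eqref{eq-order},
\begin{equation}\label{eq-comm}
[\mathcal Y_j^\pm,\Psi^s]\subset\Psi^{s-\sigma},\qquad i[P,\mathcal Y_j^\pm]=\pm\sum_k\Op(a_{jk}^\pm)\mathcal Y_k^\pm\mod\Psi^{-\sigma}.
\end{equation}
Let $v_l^\pm$ be the tensor with components $\mathcal Y^\pm_{j_1}\cdots\mathcal Y^\pm_{j_l}v_0$. Set $n_l^\pm=\|v_l^\pm\|_0$ and $n_0=\|v_0\|_0$.

For large $|\xi|$ we have $|q|\le C_0+(s_0+N)\varepsilon\mu_0/2$, with $C_0$ independent of $N$. Let $J$ be the least integer for which $J\mu_0/2$ exceeds this bound by at least $1$. Then $J/2\le\ell_0+\varepsilon N$. By \eqref{eq-comm},
$$iPv_J^\pm=i(\mathcal Y^\pm)^{\otimes J}Pv_0\pm\Op(a^\pm_{(J)})v_J^\pm+\sum_{l<J}R_lv_l^\pm,\qquad R_l\in\Psi^{-\sigma},$$
where $a^\pm_{(J)}$ is the sum of the actions of $a^\pm$ on the $J$ indices. The Hermitian part of $a^\pm_{(J)}\mp iq$ is at least $1$. Take the real part of the inner product with $v_J^\pm$. The operator $\Op(h)$ drops out, and G\aa rding's inequality gives
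\begin{equation}\label{eq-nJ}
\begin{split}
n_J^\pm&\le C\Big(\|Pv_0\|_{J/2}+\sum_{l<J}\|v_l^\pm\|_{-\sigma}+\|v\|_{-1}\Big)\\
&\le C\|Pv_0\|_{J/2}+\varsigma\sum_{l<J}n_l^\pm+C_\varsigma\|v\|_{-1}
\end{split}
\end{equation}
for every $\varsigma>0$. By symmetry of the $\mathcal Y_j^\pm$, we have $(n_l^\pm)^2\le Cn^\pm_{l-1}n^\pm_{l+1}$. Hence
\begin{equation}\label{eq-convex}
n_l^\pm\le Cn_0^{1-l/J}(n_J^\pm)^{l/J}\qquad\text{for }0\le l\le J.
\end{equation}

Next, let $c_{jk}=\{y_j^+,y_k^-\}\in S^0$. The operator $\sum\Op(c_{jk})\,i[\mathcal Y_j^+,\mathcal Y_k^-]$ has symbol $\sum c_{jk}^2$ modulo $S^{-\sigma}$. By \eqref{eq-bracket}, this is at least $\mu_0/2$ for large $|\xi|$. We apply G\aa rding's inequality and move one factor of each commutator to the other side of the inner product. This yields
$$n_0^2\le C(n_1^++n_1^-)(n_1^++n_1^-+n_0)+C\|v\|_{-1}^2 .$$
With \eqref{eq-convex}, we get $n_0\le C(n_J^++n_J^-+\|v\|_{-1})$, and then the same bound for every $n_l^\pm$ with $l\le J$. Taking $\varsigma$ small in \eqref{eq-nJ} proves \eqref{eq-local}.
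\end{proof}

In Case II, let $\Sigma$ consist of the two points $x=0$, $\omega=(\pm1,0)$. Near each of them, $\zeta=(x_1,x_2,\omega_2)$ are coordinates. Uniformly for admissible $L$, \eqref{eq-II} gives
\begin{equation}\label{eq-zeta}
\begin{gathered}
|\xi|^{-2}p=\lambda\zeta_1^2+\zeta_2^2+\zeta_3^2+O(|\zeta|^3),\qquad \beta=-2\lambda\omega_1\zeta_1+O(|\zeta|^2),\\
X(\omega_1\zeta_1)=\lambda\zeta_1^2+\zeta_2^2-\zeta_3^2+O(|\zeta|^3),\\
X\zeta_2=2\zeta_3+O(|\zeta|^2),\qquad X\zeta_3=-2\zeta_2+O(|\zeta|^2).
\end{gathered}
\end{equation}

\begin{lemma}\label{Lem-ell}
In Case II, let $r$ be small and $s_0$ large, independently of $N$. Then the complement of $\Sigma$ is controlled. Moreover, \eqref{eq-local} holds with $\ell=1$ if $b$ is supported close enough to a point of $\Sigma$, depending on $N$.
\end{lemma}

\begin{proof}
The function $\varphi_0=\omega_1\zeta_1+\frac12\zeta_2\zeta_3$ satisfies $X\varphi_0=\lambda\zeta_1^2+O(|\zeta|^3)$. Choose $c_1$, then $d_0$, then $r$ small. Over $\bar B_{4r}$, the symbol $p$ is positive where $|\zeta|\ge d_0$ and where $|\zeta_1|<2c_1|\zeta|$. Where $0<|\zeta|\le d_0$ and $|\zeta_1|\ge c_1|\zeta|$, we have $\varphi_0\ne0$ and $\lambda X\varphi_0\ge c|\zeta|^2$. So Lemma \ref{Lem-prop} applies to $\varphi=\pm\varphi_0-t$ for every $t>0$, with $\Theta$ contained in the elliptic set. This proves the first assertion.

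At $\zeta=0$, the symbol $q_1$ equals a constant modulo $S^{-1}$, and this constant is the same for all admissible $L$. If it is nonzero, then $\Im q$ is bounded away from zero near that point for large $|\xi|$. In this case \eqref{eq-local} follows from G\aa rding's inequality and
\begin{equation}\label{eq-Im}
\Im\la Pv_0,v_0\ra=\Im\la\Op(q)v_0,v_0\ra .
\end{equation}

Suppose that the constant is zero. Let $a=\kappa x_1\xi_1$ with $\kappa=2s_0^{-1}\operatorname{sgn}\lambda$, and let $A=1+i\Op(a)$. Here and below we cut off for large $|x|$. Since $\Re q\in S^{-1}$, the Weyl symbol of $\Re(A^*P)$ is $h+a\Im q+\frac12H_ha$ modulo $S^{-1}$. By \eqref{eq-P}, \eqref{eq-zeta} and Taylor's formula in $\zeta$, this equals $|\xi|\sum c_{jk}\zeta_j\zeta_k$ modulo $\zeta_1S^0+S^{-1}$. The real symmetric matrix $(c_{jk})\in S^0$ satisfies
$$(c_{jk})=\operatorname{diag}(\lambda+2\kappa\lambda\tau,\,1,\,1)+O(|\kappa|)+O_N(|\zeta|+|\xi|^{-1}),$$
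and the constant in $O(|\kappa|)$ is independent of $s_0$ and $N$. Now $\lambda+2\kappa\lambda\tau\ge|\lambda|$. So $(c_{jk})$ is positive definite near $\supp b$ if $s_0$ is large and this support is small.

Put $\mathcal Z_j=\Op(|\xi|^{1/2}\zeta_j)$. Then
$$\Op\Big(|\xi|\sum c_{jk}\zeta_j\zeta_k\Big)=\sum\mathcal Z_j\Op(c_{jk})\mathcal Z_k\mod\Psi^{-2\sigma},$$
because the first order terms of the composition are imaginary and cancel by symmetry. The error from $\zeta_1S^0$ contributes at most $C(\|\mathcal Z_1v_0\|_0+\|v\|_{-\sigma})\|v\|_{-\sigma}$. Therefore
$$\sum\|\mathcal Z_jv_0\|_0^2\le C|\la Pv_0,Av_0\ra|+C\|v\|_{-\sigma}^2\le C\|Pv_0\|_1\|v_0\|_0+C\|v\|^2_{-\sigma}.$$
Finally, $i[\mathcal Z_3,\mathcal Z_2]$ has principal symbol $1+O(|\zeta|)$. Hence $\|v_0\|_0^2\le C\sum\|\mathcal Z_jv_0\|_0^2+C\|v\|_{-1}^2$, and \eqref{eq-local} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-est}]
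Consider Case I. Split $\Gamma_0$ into two compact sets according to the sign of $\beta_0$. Fix $s_0$ so large that the symmetric part of $q_1-\tau\beta^\sharp$ is uniformly definite near each of them for large $|\xi|$. By \eqref{eq-Im}, estimate \eqref{eq-local} holds for cutoffs supported there. Near $\Sigma$ we use Lemma \ref{Lem-hyp}. We obtain cutoffs with disjoint supports, each satisfying \eqref{eq-local}, whose sum is $1$ on an open neighborhood $\mathcal V$ of $\Gamma$. They do not depend on $N$.

Let $z_0\in(\{0\}\times S^{n-1})\setminus\mathcal V$. An embedded arc of the $X_0$-orbit joins $z_0$ to a point with $x\neq0$. Choose coordinates $(t,z')$ near the arc in which $X_0=\pm\partial_t$, $z_0=(0,0)$, and the arc is $[0,t_1]\times\{0\}$. Let $\varphi=t+\varsigma-|z'|^2/\varsigma$ with $\varsigma$ small. The set $\{\varphi\ge0,\ t\le t_1\}$ is compact, and it meets $\{t=t_1\}$ only away from $x=0$. We may therefore modify $\varphi$ to a globally defined function with $\varphi(z_0)>0$ and $X_0\varphi=\pm1$ on $\{\varphi\ge0\}$ for small $|x|$. Finitely many such functions suffice. By Lemma \ref{Lem-prop}, the complement of $\mathcal V$ lies in a controlled set once $r$ and $\eta$ are small.

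In Case II, Lemma \ref{Lem-ell} provides cutoffs with the same properties. They depend on $N$, but $r$ does not.

In both cases $[P,\Op(b)]\in\Psi^0$ is supported in a controlled set, so $\|Pv_0\|_\ell\le C(\|Pv\|_\ell+\|v\|_{-1})$. Adding the estimates \eqref{eq-local} and \eqref{eq-control}, we get $\|v\|_0\le C(\|Pv\|_\ell+\|v\|_{-\sigma})$. Interpolation gives \eqref{eq-est}.
\end{proof}

\section{The Linearized Equations}\label{Sec-lin}

Here we remove the smoothing and the error term from \eqref{eq-est}, and then solve by duality. Set
$$\|f\|_{s,N,\theta}=\|\la D\ra^s\la D/\theta\ra^Nf\|_0 .$$

\begin{thrm}\label{Thm-lin}
For every $\varepsilon\in(0,1)$ there are $r,\eta>0$ and $k_0$ with the following property. Let $N,M\ge0$ and $k=k_0+\varepsilon N$. There are $C$ and $\theta_0$ such that, if $\theta\ge\theta_0$ and $L$ is admissible with
$$|L-L_0|_{k_0}\le\eta,\qquad\|L\|_{k,N,\theta}\le M,$$
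then for each $f\in\bigcap_sH^s$ there is $\rho$ with
\begin{equation}\label{eq-lin}
L\rho=f\ \text{ in }B_r,\qquad\|\rho\|_{-k,N,\theta}\le C\|f\|_{k_0,N,\theta}.
\end{equation}
In Case II we have $\rho\in C^4$, and the 4-jet of $\rho$ at $0$ vanishes if the 2-jet of $f$ does.
\end{thrm}

\begin{proof}
Apply Theorem \ref{Thm-est} with $\varepsilon/5$. In frequency space, $T-T^\sharp$ takes $\xi$ to $\xi+\zeta$ with kernel bounded by $C\sum|\hat a_\gamma(\zeta)|\la\xi\ra^m$, and $\la\xi\ra\le C\la\zeta\ra^4$ on the support of this kernel. By the inequalities of Peetre and Young,
$$\|E(T-T^\sharp)g\|_\ell\le C\|Eg\|_{-1}\sum_\gamma\int|\hat a_\gamma(\zeta)|\la\zeta\ra^{s_0+\ell+4(\ell+m+1)}\la\zeta/\theta\ra^Nd\zeta .$$
The integrals are at most $CM$ if $k_0$ is large. Thus \eqref{eq-est} holds with $T$ in place of $T^\sharp$.

Fix $N_1\ge1$ so large that $N_1\ge\ell+m$ when $N=N_1$, and put $s_1=s_0+N_1$. Taking $N=N_1$ and $\theta=1$, and increasing $k_0$, we get
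\begin{equation}\label{eq-low0}
\|g\|_{-s_1}\le C\big(\|Tg\|_{-s_0-m}+\|g\|_{-s_1-1}\big).
\end{equation}
Let $\mathcal C=\{0\}$ in Case I. In Case II, let $\mathcal C$ be spanned by the derivatives $\partial_1^i\partial_2^j$ of the Dirac mass at $0$ with $j\le1$ and $i+j\le4$. We claim that, after decreasing $r$ and $\eta$,
\begin{equation}\label{eq-low}
\|g\|_{-s_1}+|c|\le C\|Tg+c\|_{-s_0-m}\qquad\text{for }g\in C_0^\infty(B_{2r}),\ c\in\mathcal C .
\end{equation}
Otherwise there are $L_j\to L_0$ in $C^{k_0}$ and pairs $(g_j,c_j)$, with supports shrinking to $0$, for which the left side is $1$ and $\|T_jg_j+c_j\|_{-s_0-m}\to0$. A subsequence converges in $H^{-s_1-1}\times\mathcal C$ to a pair $(g,c)$, which is nonzero by \eqref{eq-low0}. We have $T_0g+c=0$, and $\hat g$ is a polynomial. If $g\ne0$, the part of top degree of $\widehat{T_0g}$ is $p_0(0,i\xi)$ times that of $\hat g$. It is nonzero, and in Case II it is divisible by $\xi_2^2$. So it cannot be cancelled by $\hat c$. Thus $g=0$ and $c=0$, a contradiction. The numbers $r$ and $\eta$ are now fixed.

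Let $\Pi=\hat\jmath(D/\theta)$, where $\jmath\in C_0^\infty(B_1)$ has integral $1$ and $\theta\ge1/r$. We have
\begin{gather*}
|\hat\jmath(\xi/\theta)|\le C\la\xi/\theta\ra^{-N},\qquad|1-\hat\jmath(\xi/\theta)|\le C|\xi|/\theta,\\
|\hat\jmath((\xi+\zeta)/\theta)-\hat\jmath(\xi/\theta)|\le C\theta^{-1}|\zeta|\la\zeta/\theta\ra^N\la\xi/\theta\ra^{-N}.
\end{gather*}
As above, the last bound gives $\|[T,\Pi]g\|_{-s_0-m}\le C\theta^{-1}\|Eg\|_0$. For $g\in C_0^\infty(B_r)$, apply \eqref{eq-low} to $(\Pi g,c)$ and write
$$T\Pi g+c=\Pi(Tg+c)+[T,\Pi]g+(1-\Pi)c .$$
Since $\|E(1-\Pi)g\|_{-N_1}\le C\theta^{-1}\|Eg\|_0$, we obtain
$$\|Eg\|_{-N_1}+|c|\le C\|E(Tg+c)\|_0+C\theta^{-1}\big(\|Eg\|_0+|c|\big).$$
On the other hand, $\|Ec\|_\ell\le C|c|$, because $\ell=1$ and $s_0\ge10$ in Case II. So \eqref{eq-est} and interpolation give
$$\|Eg\|_0\le C\big(\|E(Tg+c)\|_\ell+|c|+\|Eg\|_{-N_1}\big).$$
For large $\theta$, the last two estimates imply $\|Eg\|_0+|c|\le C\|E(Tg+c)\|_\ell$.

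By the Hahn-Banach theorem, the functional $Tg+c\mapsto(-1)^m\int f\cdot g$ is represented by some $\rho$ with $\|\rho\|_{s_0-\ell,N,\theta}\le C\|f\|_{s_0,N,\theta}$. This gives \eqref{eq-lin}.

In Case II, $\rho\in H^9$ and $\rho$ annihilates $\mathcal C$. Suppose that the 2-jet of $f$ vanishes. A lowest nonzero Taylor term of $\rho$ of degree at most $4$ would be annihilated by $\partial_2^2$ and divisible by $x_2^2$, which is impossible.
\end{proof}

\section{Proof of Theorem \ref{Thm-system}}\label{Sec-it}

We carry out the iteration under the hypotheses of Theorem \ref{Thm-system}, and at the same time for a scalar equation whose linearization satisfies \eqref{eq-II}. We refer to the latter as Case II. In that case all functions $w$ below are required to have vanishing 4-jet at $0$.

Write $F[u]$ for the left side of \eqref{eq-system}. Let $\chi_0$ be a cutoff with small support, equal to $1$ near $0$. For $w$ small in $C^m$, set
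$$G(w)=\chi_0\big(F[u_0+w]-F[u_0]\big),\qquad f=-\chi_0(x/t)F[u_0].$$
Since $F[u_0]$ is flat at $0$, we have $f\to0$ in every $H^s$ as $t\to0$. It suffices to find, for one small $t$, a small smooth solution of $G(w)=f$ in $B_r$.

Let $Q_w$ be the differential operator whose symbol is the adjugate of the principal symbol of $G'(w)$. If $\nu=1$, then $Q_w=1$. The operator $G'(w)Q_w$ has scalar principal symbol, so Theorem \ref{Thm-lin} applies to it. We take $\varepsilon=1/200$.

The norm $\|\cdot\|_{s,N,\theta}$ is equivalent to $\|\cdot\|_s+\theta^{-N}\|\cdot\|_{s+N}$, uniformly in $\theta$. By Peetre's inequality, multiplication by $a$ has norm at most $C\|a\|_{|s|+n,N,\theta}$ for it. We combine these facts with Moser's estimates for composite functions, increasing $k_0$ and decreasing $\eta$. The conclusion is as follows. If $\|w\|_{k_0}\le\eta$, $\|w\|_{k,N,\theta}\le M$ and $\theta\ge\theta_0(N,M)$, then $G'(w)\rho=e$ has a solution in $B_r$ with
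\begin{equation}\label{eq-inverse}
\|\rho\|_{-k,N,\theta}\le C\|e\|_{k_0,N,\theta},\qquad k=k_0+N/200 .
\end{equation}
For real $e$ we take $\rho$ real. Put $l=m+n+6$ and fix $b_0\ge100(k_0+l)$.

\begin{lemma}\label{Lem-step}
For $b\ge b_0$ and $M\ge1$ there is $\theta_*(b,M)$ with the following property. Suppose that $\theta\ge\theta_*$, $\|f\|_{3b^2}\le M$, $\supp\hat w\subset\bar B_\theta$, and
$$\|w\|_{k_0}\le\eta/2,\qquad\|w\|_{b/4}\le M,\qquad\|G(w)-f\|_{L^2(B_r)}\le\theta^{-b}.$$
Put $\theta_+=\theta^{3/2}$. Then there is $w_+$ with $\supp\hat w_+\subset\bar B_{\theta_+}$ and
$$\|w_+-w\|_{b/2}\le\theta^{-1},\qquad\|G(w_+)-f\|_{L^2(B_r)}\le\theta_+^{-b-1}.$$
\end{lemma}

\begin{proof}
Extend $(f-G(w))|_{B_r}$ to a function $e$ on $\R^n$, by an operator which is bounded in every $H^s$, $s\ge0$. Then $\|e\|_0\le C\theta^{-b}$. By Moser's estimate and the condition on $\hat w$, we have $\|e\|_{3b^2}\le C\theta^{3b^2}$. Interpolation gives $\|e\|_s\le C\theta^{s+1-b}$ for $0\le s\le3b$.

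Take $N=2b$. Then $k+l\le0.02b$, $\|w\|_{k,N,\theta}\le CM$ and $\|e\|_{k_0,N,\theta}\le C\theta^{-0.99b}$. Let $\rho$ be given by \eqref{eq-inverse}, and let $\rho'$ be its part with frequencies $|\xi|>\theta_+$. Since $\la\xi\ra\le\theta\la\xi/\theta\ra$,
$$\|\rho\|_l\le C\theta^{-0.97b},\qquad\|\rho\|_{b/2}\le C\theta^{-0.47b},\qquad\|\rho'\|_l\le C\theta^{-1.96b}.$$
Set $w_+=w+\rho-\rho'$.

In Case II, the 2-jet of $e$ vanishes at $0$, and hence so does the 4-jet of $\rho$. We then add $\sum_{|\gamma|\le4}\partial^\gamma\rho'(0)\psi_\gamma$ to $w_+$. Here the $\psi_\gamma$ are fixed real Schwartz functions with $\supp\hat\psi_\gamma\subset B_1$ and 4-jets $x^\gamma/\gamma!$. This makes the 4-jet of $w_+$ vanish, at a cost $O(\theta^{-1.96b})$ in every norm.

By Taylor's formula,
$$\|G(w_+)-f\|_{L^2(B_r)}\le C\theta^{-1.96b}+C\|w_+-w\|_l^2\le C\theta^{-1.94b}.$$
The lemma follows for large $\theta$.
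\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-system}]
Let $\theta_{j+1}=\theta_j^{3/2}$, with $\theta_1\ge\theta_*(b_0,1)$ so large that $\sum\theta_j^{-1}\le\eta/2$. Choose $t$ with $\|f\|_{3b_0^2}\le\theta_1^{-b_0}$. Starting from $w_1=0$, apply Lemma \ref{Lem-step} repeatedly, at first with $(b,M)=(b_0,1)$.

We raise $b$ from time to time, as follows. Suppose that the exponent $b$ is first used at step $i$, and let $M'=\|w_i\|_{b/2}+1$. All later steps use exponents at least $b$, so $\|w_j\|_{b/2}\le M'$ for $j\ge i$. Put $M''=\max(M',\|f\|_{3(b+1)^2})$. Since $(b+1)/4\le b/2$, we may switch to the parameters $(b+1,M'')$ as soon as $j>i$ and $\theta_j\ge\theta_*(b+1,M'')$.

Thus $b\to\infty$, and $w_j$ converges in every $H^s$ to a solution $w$ of $G(w)=f$ in $B_r$. Then $F[u_0+w]=0$ near the origin. Finally, $\|w\|_{b_0/2}\le\sum\theta_j^{-1}$, and $b_0$ and $\theta_1$ may be taken arbitrarily large.
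\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor-MA}]
We may assume $V=e_n$. Choose a 2-jet with $u_0(0)=z_0$, $Du_0(0)=q_0$, and
$$W=D^2u_0+A=\operatorname{diag}(1,\dots,1,0)\quad\text{at }0.$$
Near this jet the equation can be solved for $u_{nn}$. The formal Cauchy problem and Borel's theorem therefore extend the jet to a formal solution.

The function $K=\det W$ has the same Taylor series as $f(x,u_0,Du_0)$. Hence $K(0)=0$, $DK(0)=0$ and $K_{nn}(0)=D^2f(\tilde V,\tilde V)<0$. Let $W'$ be the upper left block of $W$ of size $n-1$, and let $w'$ be the adjacent column. The Schur complement formula gives
$$p=\det W'\,\big(\xi_n-w'\cdot W'^{-1}\xi'\big)^2+K\,\xi'\cdot W'^{-1}\xi' .$$
Straighten the vector field in the first term by a change of coordinates tangent to the identity. Then $\Gamma=\{x=0,\ \xi_n=0,\ |\xi|=1\}$. At each of its points, $p$ vanishes to second order, with quadratic part $\xi_n^2+\frac12D^2K(0)(x,x)$. The nonzero eigenvalues of the fundamental matrix are $\pm\sqrt{-2K_{nn}(0)}$. So Theorem \ref{Thm-system} applies with $\Sigma=\Gamma$.
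\end{proof}

\section{Proof of Theorem \ref{Thm-plane}}\label{Sec-plane}

Conditions (a)--(c) are unaffected by changes of coordinates and by multiplication of $F$ by a nonvanishing function of $(x,y)$, since these multiply $K$ by a positive factor. We begin with existence.

\begin{proof}[Proof of existence]
If $K(0)\ne0$, then $\Gamma=\emptyset$ and Theorem \ref{Thm-system} applies. Otherwise we complete the square and straighten a vector field. The principal part becomes $\partial_y^2+K\partial_x^2$, with $V=\partial_y$. Then $p=\xi_2^2+K\xi_1^2$, and $\Gamma$ contains at most the two points with $\xi=(\pm1,0)$.

If $K_y(0)\ne0$, then $H_p^2y\ne0$ at these points, so $\Gamma=\emptyset$. If $K_y(0)=0$ and $K_x(0)\neq0$, they satisfy (i) of Theorem \ref{Thm-system}. In case (b) they satisfy (ii), with eigenvalues $0,0,\pm\sqrt{-2K_{yy}(0)}$.

In case (c), the quadratic part of $K$ is $c_0(y-c_1x)^2+\lambda x^2$ with $c_0>0$ and $\lambda\ne0$. In the coordinates $x_1=x/\sqrt{c_0}$, $x_2=y-c_1x$, the symbol has the form \eqref{eq-II}. Section \ref{Sec-it} then gives the solution.
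\end{proof}

For the converse we use the following criterion.

\begin{lemma}\label{Lem-BS}
Let $L$ be a linear differential operator with smooth coefficients. Suppose that $v_j$ are distributions with supports shrinking to the origin and $\|L^tv_j\|_{L^1}\le1$, and that $\sup_j\|v_j\|_{-s}=\infty$ for every $s$. Then, for some $f\in C^\infty(\R^2)$, the equation $Lu=f$ has no smooth solution near the origin.
\end{lemma}

\begin{proof}
If $Lu=f$ near the origin and $u$ is smooth, then $\la v_j,f\ra=\la L^tv_j,u\ra$ for large $j$, and this sequence is bounded. If this held for every $f$, the Banach-Steinhaus theorem would bound $v_j$ in some $H^{-s}$.
\end{proof}

\begin{proof}[Proof of the converse]
If (a)--(c) fail, the 2-jet of $K$ is a quadratic form $H$. Either $H(V)=0$, or $H(V)>0$ and $H$ has rank one. After a linear change of coordinates, $V$ is parallel to $\partial_y$, and $H=x(c_1x+c_2y)$ or $H=y^2$. In both cases we take
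$$L=\partial_y^2+K\partial_x^2+\partial_x$$
for a suitable $K$ with 2-jet $H$. The line $y=0$ is noncharacteristic, so formal solutions exist for all $f$. By Lemma \ref{Lem-BS} and a normalization, it suffices to find distributions $v$ of arbitrarily high order, supported arbitrarily near the origin, with $L^tv$ continuous.

\smallskip
\emph{The form $H=x(c_1x+c_2y)$.} Let $a(y)=c_2y+y^3$, $K=x(c_1x+a(y))$ and $\gamma(y)=1/a(y)-1$. Then $\gamma\to-\infty$ as $y\to0$ from one side. Take a nonzero bump function $\psi(y)$ supported near $0$ on this side. We require that, on $\supp\psi$, the function $\gamma$ omits the integers and has oscillation at most $1/4$. Write $L^t=L'+L''$, where
$$L'v=a\,(xv)_{xx}-v_x,\qquad L''v=v_{yy}+c_1(x^2v)_{xx}.$$
For the distributions $x_+^s$, $s\notin\mathbb Z$, we have $L'x_+^s=a\,s(s-\gamma)x_+^{s-1}$.

Let $\mathcal E_i$ be the space of finite sums $\sum_l a_l(y)\,\partial_s^lx_+^s|_{s=\gamma(y)+i}$, with $a_l$ smooth and supported in $\supp\psi$. Then $L''\mathcal E_i\subset\mathcal E_i$. For $i\ge1$, the map $L':\mathcal E_i\to\mathcal E_{i-1}$ is triangular in $l$ with nonzero diagonal, and so it is onto. Put $v^0=\psi x_+^\gamma$, so that $L'v^0=0$, and solve $L'v^i=-L''v^{i-1}$ in $\mathcal E_i$.

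For $v=v^0+\dots+v^I$ with $I$ large, $L^tv=L''v^I$ is continuous. This remains true after we cut off near $x=0$, because $v$ is smooth for $x\ne0$. Now test $v$ on $\phi(x/t)\psi(y)$, where $0\le\phi\in C_0^\infty(1,2)$ is nonzero. As $t\to0$ the term $v^0$ dominates, and the result is at least $ct^{1+\max\gamma}$. Hence $v$ has order at least $-1-\max_{\supp\psi}\gamma$, which can be made arbitrarily large.

\smallskip
\emph{The form $H=y^2$.} Let $K=y^2+g(x)$, where $g$ is flat at $0$ and equals $-\epsilon_j(x-1/j)$ near $x=1/j$. Such a smooth $g$ exists if $\epsilon_j\in(0,1)$ tends to zero rapidly. Translate $(1/j,0)$ to the origin and write $\epsilon=\epsilon_j$. Near this point,
$$L^t=\partial_y^2+(y^2-\epsilon x)\partial_x^2-(1+2\epsilon)\partial_x .$$
Let $\kappa$ be the root of $4\kappa^2+\epsilon\kappa+1=0$ with $\Im\kappa>0$, and let $\phi=x+\kappa y^2$, with $0\le\arg\phi\le\pi$. For $\Re s>2$,
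$$L^t\phi^s=s\big(2\kappa-1-\epsilon(s+1)\big)\phi^{s-1}.$$
The relation $\partial_x\phi^s=s\phi^{s-1}$ continues the distributions $\phi^s$, and this identity, analytically to all $s\notin\mathbb Z$.

Take $\gamma=-1+(2\kappa-1)/\epsilon$, which is not real. Then $L^t\phi^\gamma=0$, and $\phi^\gamma$ is smooth except at one point. So any cutoff $v$ of $\phi^\gamma$ near that point has $L^tv\in C^\infty$. The value of $\phi^\gamma$ on a test function $\psi(x/t^2,y/t)$ is $t^{3+2\gamma}$ times its value on $\psi$. Hence $v$ has order at least $-\Re\gamma-3/2=1/\epsilon_j-1/4$, which tends to infinity.
\end{proof}

\begin{rmrk}\label{Rmk-six}
The function $K=x^6-y^6$ satisfies the conditions imposed on $K$ in \cite[Theorems 5.1 and 6.1]{HK}. Nevertheless, smooth local solvability fails for
$$L=\partial_y^2+(x^6-y^6)\partial_x^2+(y-2x)\partial_x .$$
Indeed, put $x=h+h^4x'$ and $y=hy'$. Then $h^4L^t$ is a semiclassical differential operator, with coefficients polynomial in $(x',y',h)$ and principal symbol
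$$a=-\xi_2^2+(y'^6-1)\xi_1^2-i(y'-2)\xi_1 .$$
At $x'=0$, $y'=2$, $\xi=(1,-\sqrt{63})$, we have $a=0$ and $\{\Re a,\Im a\}<0$. At such a point, H\"ormander's WKB construction (see \cite{DSZ}) gives functions $v_h$ with fixed compact support and $L^2$-norm $1$, such that $\|L^tv_h\|_0=O(h^\infty)$ and each Sobolev norm of $v_h$ is bounded by a power of $1/h$. In the variables $(x,y)$ their supports shrink to the origin, and by interpolation each negative Sobolev norm is bounded below by a power of $h$. Lemma \ref{Lem-BS} applies to suitable multiples of $v_{1/j}$.
\end{rmrk}

\end{document}
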